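\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem,geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathsf{C}}
\newcommand{\PS}{\mathsf{PS}}
\newcommand{\BorelStoch}{\mathsf{BorelStoch}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\cop}{\mathrm{copy}}
\newcommand{\samp}{\mathsf{samp}}
\newcommand{\lst}{\mathsf{last}}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\ase}[1]{=_{#1\text{-a.s.}}}

\title{The Blackwell--Sherman--Stein Theorem for\\ Diagrams of Statistical Experiments\\ in Categorical Probability}
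\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fritz, Gonda, Perrone and Rischel proved the Blackwell--Sherman--Stein Theorem in every a.s.-compatibly representable Markov category with conditionals.
We extend their dilation criterion from single experiments to \emph{diagrams} of experiments, where a garbling must commute with the maps of the diagram.
This covers adaptive, equivariant and non-signalling garblings, although Markov categories of diagrams generally lack conditionals.
The standard measure becomes a distribution over hierarchies of beliefs, which we construct synthetically, and the criterion does not require a.s.-compatibility.
We also determine exactly when the standard measure is a complete invariant of Blackwell equivalence.
It is one for standard Borel spaces, where our results extend to diagrams of arbitrary cardinality.
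In contrast, we prove that no measurable invariant can serve as a standard measure for garbling by independent agents.
\end{abstract}

\tableofcontents

\section{Introduction}

Blackwell's theory \cite{B51,B53} compares statistical experiments by asking whether one can be garbled into the other.
Its dilation criterion turns this into a question on a fixed space.
Each experiment is replaced by its \emph{standard measure}, the distribution of its posterior, and a garbling exists exactly when one standard measure is a mean-preserving spread of the other.
Fritz, Gonda, Perrone and Rischel \cite[Theorem~5.13]{FGPR} proved this criterion in every a.s.-compatibly representable Markov category with conditionals.
Bohinen and Perrone \cite{BP} have since given a universal property for the standard measures of deterministic experiments.

These results allow every garbling.
In applications, a garbling may have to work online, respect a symmetry, or transmit no information between the agents who hold the data.
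The outlook of \cite{FGPR} names three restrictions, namely adaptivity, equivariance and independent action of several agents, and suggests treating them by instantiating the abstract theorem in suitable categories.
There is an obstacle: the natural category for adaptive garblings has no conditionals (Example~\ref{ex:erasure}).
Restricted garblings have instead been studied case by case.
\begin{itemize}
\item Adaptive garblings were characterized through sequential decision problems by Greenshtein \cite{Gr}, Norberg \cite{Nor} and de Oliveira \cite{dO}.
\item For finitely many signals, Lehrer, Rosenberg and Shmaya \cite{LRS10,LRS13} and Bergemann and Morris \cite{BM} characterized several kinds of multi-agent garbling through games. This literature also connects mutual garbling with the belief hierarchies of Mertens and Zamir \cite{MZ}.
\item Iterated conditional laws classify filtered processes, by work of Hoover and Keisler \cite{HK}; see also \cite{BBP}.
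\end{itemize}
We are not aware of an earlier dilation criterion for adaptive or non-signalling garblings, even in measure-theoretic probability.
Here we prove one criterion for all restrictions that can be expressed by commuting diagrams.

\paragraph*{Outline and results.}

After recalling the background in Section~\ref{sec:markov}, we define experiments whose shape is a quiver $Q$ in Section~\ref{sec:diagrams}.
Such an experiment $f$ consists of ordinary experiments $f_v\colon\Theta_v\to X_v$ at the vertices and \emph{links} $X_v\to X_w$ along the edges.
A garbling has to commute with the links almost surely.
In Section~\ref{sec:systems}, we construct objects $T_v$ that take over the role of the distribution object $P\Theta$, together with their sampling maps and a notion of dilation.
Section~\ref{sec:comparison} contains the main results.
For standard Borel spaces, they read as follows.

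\begin{theorem*}
Let $Q$ be a countable quiver with a standard Borel space $\Theta_v$ and a prior $m_v$ at each vertex.
Every experiment $f$ of shape $Q$ has a standard measure $\hat f_m$, which is a family of probability measures on standard Borel spaces that depend only on $Q$ and the $\Theta_v$.
For two experiments $f$ and $g$, the following are equivalent:
\begin{enumerate}
\item There is a garbling of $f$ into $g$ that commutes with the links.
\item There is a dilation from $\hat g_m$ to $\hat f_m$.
\item The value of $f$ is at least that of $g$ in every decision problem on a finite subquiver of $Q$.
\end{enumerate}
Moreover, $f$ and $g$ can be garbled into each other if and only if $\hat f_m=\hat g_m$.
\end{theorem*}

The synthetic results behind this statement improve on \cite[Theorem~5.13]{FGPR} in three respects.
\begin{itemize}
\item The dilation criterion holds for all locally countable shapes, in every representable Markov category with conditionals and countable Kolmogorov products (Theorem~\ref{thm:main}). For standard Borel spaces, every shape is covered (Theorem~\ref{thm:borel}), which includes continuous time and arbitrary groups.
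\item For sequential experiments with $n$ periods, representability and conditionals suffice, and the standard measure is a state on $P^n\Theta$ (Theorem~\ref{thm:sequential}). The case $n=1$ is the theorem of \cite{FGPR}, with dilations in their sampling form and without the hypothesis of a.s.-compatibility.
\item Under a.s.-compatibility, the standard measure is a complete invariant for all locally countable shapes if and only if harmonic morphisms are invariant (Theorem~\ref{thm:complete}).
\end{itemize}
This settles the adaptive and equivariant cases raised in \cite{FGPR}.
The third case has a negative answer, which we prove in Section~\ref{sec:independent}.

\begin{theorem*}
Consider two hypotheses and two agents who garble independently, with or without shared randomness.
No measurable invariant with values in a standard Borel space determines the resulting informativeness order.
\end{theorem*}

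\paragraph*{Outlook.}

As in \cite[Theorem~5.13]{FGPR}, our garbling equations hold almost surely with respect to given priors.
We do not address prior-independent garblings of undominated experiments.
Two natural extensions remain open: approximate garblings, and experiments in which the observer's actions influence later signals.

\section{Markov Categories}\label{sec:markov}

We refer to \cite{CJ,F} for Markov categories.
We write $\tup{h,k}\coloneqq(h\otimes k)\,\cop$ for the pairing of two morphisms with the same domain, and $\pr_i$ for marginalization onto a factor.
A deterministic morphism $\varphi$ satisfies $\tup{h,k}\varphi=\tup{h\varphi,k\varphi}$.

Throughout, $\cC$ is a Markov category \emph{with conditionals}.
Thus every $b\colon A\to X\otimes Y$ can be written as
\begin{equation}\label{eq:conditional}
b=\tup{\pr_1,k}\,\tup{\pr_1 b,\id_A}
\end{equation}
for some $k\colon X\otimes A\to Y$.

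\subsection{Probability Spaces and Bayesian Inversion}

Given a state $p\colon I\to X$, the relation $h\ase{p}h'$ means $\tup{\id,h}p=\tup{\id,h'}p$.
If $hp=q$, then a \emph{Bayesian inverse} of $h$ is a morphism $h^\dagger$ with $\tup{\id,h}p=\tup{h^\dagger,\id}q$.
We use the following facts from \cite[Section~13]{F}.
Almost sure equality is preserved by postcomposition, and by precomposition with state-preserving morphisms.
Hence the pairs $(X,p)$ and the a.s.-classes of state-preserving morphisms form a category $\PS(\cC)$.
Bayesian inversion is well defined on this category and satisfies
\[
(kh)^\dagger=h^\dagger k^\dagger,\qquad h^{\dagger\dagger}=h .
\]

\begin{lemma}\label{lem:basic}
Let $p$ be a state on $X$.
\begin{enumerate}[label=(\roman*)]
\item If $h\ase{p}h'$ and $k\ase{p}k'$, then $\tup{h,k}\ase{p}\tup{h',k'}$.
\item If $\sigma$ is deterministic and $q=\sigma p$, then $\tup{\sigma,\id}\sigma^\dagger\ase{q}\tup{\id,\sigma^\dagger}$. In particular, $\sigma\sigma^\dagger\ase{q}\id$.
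\end{enumerate}
\end{lemma}
\begin{proof}
The identity $\tup{\id,h,k}p=(\tup{\id,h}\otimes\id)\tup{\id,k}p$ allows us to replace $k$ by $k'$, and $h$ is treated symmetrically.
For (ii), we compute
\[
\tup{\id,\tup{\sigma,\id}\sigma^\dagger}q=\tup{\sigma,\sigma,\id}p=(\cop\otimes\id)\tup{\sigma,\id}p=\tup{\id,\id,\sigma^\dagger}q.\qedhere
\]
\end{proof}

\subsection{Representability and Kolmogorov Products}

Following \cite{FGPR}, we call $\cC$ \emph{representable} if each object $X$ comes with a morphism $\samp\colon PX\to X$ such that every $h\colon A\to X$ equals $\samp\,h^\sharp$ for a unique deterministic $h^\sharp$.
Then $(h\varphi)^\sharp=h^\sharp\varphi$ for deterministic $\varphi$.
If in addition $h\mapsto h^\sharp$ preserves almost sure equality, then $\cC$ is \emph{a.s.-compatibly representable}.

A \emph{Kolmogorov product} $\bigotimes_j L_j$ is a limit of the finite subproducts that has deterministic projections and is preserved by tensoring with any object \cite{FR}.
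The last property implies that a morphism into it is deterministic if its finite marginals are.
It also implies that two morphisms into it are almost surely equal if their finite marginals are.

The category $\BorelStoch$ of standard Borel spaces and Markov kernels has conditionals and countable Kolmogorov products, and it is a.s.-compatibly representable \cite{F,FR,FGPR}.

\section{Diagrams of Statistical Experiments}\label{sec:diagrams}

\subsection{Informativeness of Diagrams}

Let $Q$ be a quiver, that is, a directed graph in which loops and parallel edges are allowed.
For each vertex $v$, fix a hypothesis object $\Theta_v$ and a prior $m_v\colon I\to\Theta_v$.
The choice $\Theta_v=I$ is permitted.

\begin{definition}\label{def:experiment}
An \emph{experiment $f$ of shape $Q$} consists of morphisms $f_v\colon\Theta_v\to X_v$ for all vertices and \emph{links} $X_e\colon X_v\to X_w$ for all edges $e\colon v\to w$, such that the states $p_v\coloneqq f_vm_v$ satisfy $X_ep_v=p_w$.
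\end{definition}

Links need not be deterministic.
We always denote the corresponding data of a second experiment $g$ by $g_v$, $Y_v$, $Y_e$ and $q_v$.

\begin{definition}
A \emph{garbling} $c\colon f\to g$ is a family of morphisms $c_v\colon X_v\to Y_v$ such that
\begin{equation}\label{eq:garbling}
c_vf_v\ase{m_v}g_v,\qquad Y_ec_v\ase{p_v}c_wX_e
\end{equation}
for all vertices $v$ and all edges $e\colon v\to w$.
If one exists, we write $f\succeq g$.
If also $g\succeq f$, then $f$ and $g$ are \emph{equivalent}.
\end{definition}

The first equation gives $c_vp_v=q_v$.
Thus \eqref{eq:garbling} consists of equations in $\PS(\cC)$, and garblings compose.
For one vertex and no edges, $\succeq$ is the almost sure informativeness order of \cite[Definition~5.2]{FGPR}.

\begin{example}[Diagram categories]
For a small category $\mathsf D$, the functors $\mathsf D\to\cC_{\mathrm{det}}$ and the natural transformations with components in $\cC$ form a Markov category \cite[Section~7]{F}.
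Any morphisms $m\colon I\to\Theta$ and $f\colon\Theta\to X$ in it define an experiment whose shape is the underlying quiver of $\mathsf D$.
Our garblings are those that are natural almost surely.
\end{example}

\begin{example}[Adaptive garblings]\label{ex:adaptive}
Let the vertices be times, let $X_t$ describe the data collected up to time $t$, and let $X_t\to X_s$ forget the data after time $s\le t$.
Then \eqref{eq:garbling} says that the law of the output up to time $s$ depends only on the input up to time $s$.
If there is a last time, it is enough to place the hypothesis $\Theta$ there, since $c_tf_t=g_t$ then follows for all earlier times.
\end{example}

\begin{example}[Non-signalling garblings]\label{ex:agents}
Place $f\colon\Theta\to X_1\otimes\dots\otimes X_n$ at one vertex, and link it by projections to $n$ vertices carrying the $X_i$ with trivial hypotheses.
A garbling is then a joint processing in which the law of the $i$th output depends only on the $i$th input.
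These are the non-communicating garblings of \cite{LRS10}.
Using $\tup{\id_\Theta,f}$ in place of $f$ gives the individual sufficiency order of \cite{BM}.
\end{example}

The next example shows why ordinary standard measures are not enough.

\begin{example}\label{ex:erasure}
In $\BorelStoch$, take two periods and $\Theta=\{0,1\}$ with the uniform prior.
Let $f_2=g_2\colon\Theta\to\{0,1,*\}$ output $\theta$ or the erasure symbol $*$, each with probability $1/2$.
Let $X_1$ record whether there will be an erasure, and let $Y_1=I$.
The posterior processes of $f$ and $g$ have the same law, and clearly $f\succeq g$.
However, a garbling $g\to f$ must announce ``no erasure'' with probability $1/2$, independently of its input.
With probability $1/4$, it would then have to recover $\theta$ from $*$.
Hence $g\not\succeq f$.

Moreover, $g$ has no Bayesian inverse in the diagram category with constant hypothesis diagram $\Theta$, since naturality would force $g_2^\dagger$ to factor through $Y_1=I$.
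So \cite[Theorem~5.13]{FGPR} does not apply to that category.
\end{example}

\subsection{Equivariant Garblings}

If a prior is invariant under a group, then equivariance can be imposed by one loop for each group element.
Often there is no invariant prior, as for translations of $\R$.
A device borrowed from the Metropolis algorithm shows that invariance of the null sets is enough.

\begin{proposition}\label{prop:equivariant}
Let a group $\Gamma$ act by measurable automorphisms on standard Borel spaces $\Theta$, $X$ and $Y$.
Let $f\colon\Theta\to X$ and $g\colon\Theta\to Y$ be equivariant Markov kernels, and let $m$ be a quasi-invariant prior.
Then $f$ and $g$ extend to experiments $\tilde f$ and $\tilde g$, with shape and priors depending only on $\Gamma$, $\Theta$ and $m$, such that $\tilde f\succeq\tilde g$ if and only if some $c\colon X\to Y$ satisfies
\[
cf\ase{m}g\qquad\text{and}\qquad c\gamma\ase{fm}\gamma c\quad\text{for all }\gamma\in\Gamma.
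\]
\end{proposition}
\begin{proof}
For $\gamma\in\Gamma$, the measure $\kappa\coloneqq\frac12(m\wedge\gamma^{-1}m)$ has the same null sets as $m$, and both $\kappa$ and $\gamma\kappa$ are at most $m/2$.
Define a prior on $\{-1,0,1\}\times\Theta$ by
\[
m_\gamma\coloneqq\delta_1\otimes\kappa+\delta_{-1}\otimes\gamma\kappa+\delta_0\otimes(m-\kappa-\gamma\kappa).
\]
Both $(i,\theta)\mapsto\theta$ and $(i,\theta)\mapsto\gamma^i\theta$ send $m_\gamma$ to $m$.
Take a central vertex carrying $m$ and $f$, and for each $\gamma$ a vertex carrying $m_\gamma$ and $\id\otimes f$.
Join the latter to the centre by the two links $(i,x)\mapsto x$ and $(i,x)\mapsto\gamma^ix$.
They preserve the states because $f$ is equivariant.
This defines $\tilde f$, and $\tilde g$ is defined in the same way.

Given $c$ as in the statement, $c$ and $c_\gamma\coloneqq\id\otimes c$ form a garbling.
Conversely, consider a garbling with central component $c$.
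The first equation of \eqref{eq:garbling} forces $c_\gamma$ to preserve the label $i$ almost surely.
The first link then forces $c_\gamma=\id\otimes c$ almost surely.
At $i=1$, the second link gives $c\gamma=\gamma c$ almost everywhere for $f\kappa$, which has the same null sets as $fm$.
\end{proof}

\section{Sampling Systems and Dilations}\label{sec:systems}

Give each edge $e\colon v\to w$ a formal reverse $\bar e\colon w\to v$.
By an \emph{arrow} we mean an edge or a reversed edge.
We call $Q$ \emph{locally countable} if only countably many arrows start at each vertex.

\begin{definition}
A \emph{sampling system} $(T,s)$ consists of objects $T_v$, morphisms $s_v\colon T_v\to\Theta_v$ for all vertices, and morphisms $s_a\colon T_v\to T_w$ for all arrows $a\colon v\to w$.
\end{definition}

An experiment $f$ becomes a sampling system once we choose Bayesian inverses $f_v^\dagger$ and $X_{\bar e}\coloneqq X_e^\dagger$.
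It describes what an observer at $v$ believes about the hypothesis and about the observations at neighbouring vertices.

\begin{definition}\label{def:standardization}
A \emph{standardization} of $f$ in $(T,s)$ is a family of deterministic morphisms $\sigma_v\colon X_v\to T_v$ such that
\begin{equation}\label{eq:standardization}
s_v\sigma_v\ase{p_v}f_v^\dagger,\qquad s_a\sigma_v\ase{p_v}\sigma_wX_a
\end{equation}
for all vertices $v$ and all arrows $a\colon v\to w$.
Its \emph{standard measure} is the family of states $\hat f_m\coloneqq(\sigma_vp_v)_v$.
\end{definition}

For a single experiment, $(f^\dagger)^\sharp$ is a standardization in $(P\Theta,\samp)$, and this gives the standard measure of \cite{FGPR}.

\subsection{The Universal Sampling System}

We need one sampling system in which all experiments can be standardized.
The construction is a synthetic counterpart of the universal type space \cite{MZ,HS}, whose coalgebraic nature is explained in \cite{MV}.
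A Markov category need not have a subobject of coherent hierarchies.
We therefore keep all hierarchies and sample from them one level at a time, in the manner of the Ionescu Tulcea theorem.

\begin{proposition}\label{prop:universal}
Let $\cC$ be representable with conditionals and countable Kolmogorov products, and let $Q$ be locally countable.
Then there is a sampling system $(T,s)$ such that every sampling system $(X,r)$ admits deterministic morphisms $\sigma_v\colon X_v\to T_v$ with
\[
s_v\sigma_v=r_v,\qquad s_a\sigma_v=\sigma_wr_a.
\]
In particular, every experiment of shape $Q$ has a standardization in $(T,s)$.
\end{proposition}
\begin{proof}
Define objects recursively by
\[
L_v^0\coloneqq P\Theta_v,\qquad T_v^n\coloneqq L_v^0\otimes\dots\otimes L_v^n,\qquad L_v^{n+1}\coloneqq\bigotimes_{a\colon v\to w}PT_w^n,
\]
where the last product runs over all arrows starting at $v$.
Put $T_v\coloneqq\bigotimes_nL_v^n$, which is the limit of the $T_v^n$.
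Let $s_v$ be the projection to $P\Theta_v$ followed by $\samp$.

For an arrow $a\colon v\to w$, let $b_a^n\colon T_v\to T_w^n$ be the projection to the factor $PT_w^n$ indexed by $a$, followed by $\samp$.
Choose a conditional $k_a^n\colon T_w^n\otimes T_v\to L_w^{n+1}$ of $b_a^{n+1}\colon T_v\to T_w^n\otimes L_w^{n+1}$, and set
\[
s_a^0\coloneqq b_a^0,\qquad s_a^{n+1}\coloneqq\tup{\pr_1,k_a^n}\tup{s_a^n,\id}.
\]
The marginal of $s_a^{n+1}$ on $T_w^n$ is $s_a^n$.
These morphisms therefore define $s_a\colon T_v\to T_w$.

Given $(X,r)$, define deterministic morphisms $\sigma_v^n\colon X_v\to T_v^n$ by
\begin{equation}\label{eq:types}
\sigma_v^0\coloneqq r_v^\sharp,\qquad\sigma_v^{n+1}\coloneqq\Bigl\langle\sigma_v^n,\ \bigl((\sigma_w^nr_a)^\sharp\bigr)_{a\colon v\to w}\Bigr\rangle.
\end{equation}
They are compatible, so they define a deterministic $\sigma_v\colon X_v\to T_v$.
By construction, $s_v\sigma_v=r_v$ and $b_a^n\sigma_v=\sigma_w^nr_a$.

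It remains to prove $s_a^n\sigma_v=\sigma_w^nr_a$ for all $n$.
This holds for $n=0$.
If it holds for $n$, then $s_a^n\sigma_v=\pr_1\sigma_w^{n+1}r_a=\pr_1b_a^{n+1}\sigma_v$.
Since $\sigma_v$ is deterministic, \eqref{eq:conditional} gives
\[
s_a^{n+1}\sigma_v=\tup{\pr_1,k_a^n}\tup{\pr_1b_a^{n+1}\sigma_v,\sigma_v}=b_a^{n+1}\sigma_v=\sigma_w^{n+1}r_a.\qedhere
\]
\end{proof}

Unless another system is specified, standard measures refer to \eqref{eq:types}.

\begin{lemma}\label{lem:unique}
If $\cC$ is moreover a.s.-compatibly representable, then $\hat f_m$ does not depend on the choice of Bayesian inverses.
\end{lemma}
\begin{proof}
Bayesian inverses are almost surely unique.
Composition in $\PS(\cC)$, the operation $\sharp$ and pairing all respect almost sure equality.
By induction, every $\sigma_v^n$ is unique $p_v$-almost surely, and hence so is $\sigma_v$.
\end{proof}

\subsection{Dilations}

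\begin{definition}\label{def:dilation}
Let $\mu=(\mu_v)$ and $\nu=(\nu_v)$ be families of states on a sampling system $(T,s)$.
A \emph{dilation from $\nu$ to $\mu$} is a family of morphisms $t_v\colon T_v\to T_v$ such that
\begin{equation}\label{eq:dilation}
t_v\nu_v=\mu_v,\qquad s_vt_v\ase{\nu_v}s_v,\qquad s_{\bar e}\,t_w\ase{\nu_w}t_v\,s_{\bar e}
\end{equation}
for all vertices $v$ and all edges $e\colon v\to w$.
If one exists, we write $\mu\sqsubseteq\nu$.
\end{definition}

The second equation says that $t_v$ preserves the belief about $\Theta_v$ on average.
The third says that $t_w$ transforms the belief of $w$ about $v$, on average, exactly by $t_v$.

For the system $(P\Theta,\samp)$, a dilation satisfies $t\nu=\mu$ and $\samp\,t\ase{\nu}\samp$.
By \cite[Lemma~4.4]{FGPR}, this \emph{sampling form} agrees with the definition used there whenever $\cC$ is a.s.-compatibly representable.

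\section{Comparison of Diagrams of Experiments}\label{sec:comparison}

\subsection{The Blackwell--Sherman--Stein Theorem for Diagrams}

We follow the strategy of \cite{FGPR}: pass to a standard experiment, and then invert the garbling.
Given a standardization $\sigma$ of $f$ with standard measure $\mu$, the \emph{standard experiment} $\hat f$ has components $\hat f_v\coloneqq\sigma_vf_v$ and links $s_e$.
It is an experiment of shape $Q$, since $s_a\mu_v=\sigma_wX_ap_v=\mu_w$ for every arrow $a\colon v\to w$.

\begin{proposition}\label{prop:standard}
With respect to the states $m_v$ and $\mu_v$, we have $\hat f_v^\dagger=s_v$ and $s_e^\dagger=s_{\bar e}$ in $\PS(\cC)$.
Moreover, $f$ and $\hat f$ are equivalent.
\end{proposition}
\begin{proof}
We compute in $\PS(\cC)$.
Lemma~\ref{lem:basic} gives $\sigma_v\sigma_v^\dagger=\id$, so \eqref{eq:standardization} implies
\[
s_v=f_v^\dagger\sigma_v^\dagger=\hat f_v^\dagger,\qquad s_a=\sigma_wX_a\sigma_v^\dagger .
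\]
For an edge $e\colon v\to w$, it follows that $s_e^\dagger=\sigma_vX_e^\dagger\sigma_w^\dagger=s_{\bar e}$.

The family $\sigma$ is a garbling $f\to\hat f$ by \eqref{eq:standardization} for edges.
Using \eqref{eq:standardization} for vertices and for reversed edges, we obtain
\[
\sigma_v^\dagger\hat f_v=(s_v\sigma_v)^\dagger=f_v,\qquad
X_e\sigma_v^\dagger=(\sigma_vX_{\bar e})^\dagger=(s_{\bar e}\sigma_w)^\dagger=\sigma_w^\dagger s_e .
\]
Hence $\sigma^\dagger$ is a garbling $\hat f\to f$.
\end{proof}

\begin{theorem}[Blackwell--Sherman--Stein for diagrams]\label{thm:main}
Let $\cC$ be a representable Markov category with conditionals and countable Kolmogorov products, and let $Q$ be locally countable.
For experiments $f$ and $g$ of shape $Q$, and any choice of Bayesian inverses, the following are equivalent:
\begin{enumerate}
\item $f\succeq g$.
\item $\hat f_m\sqsubseteq\hat g_m$.
\end{enumerate}
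The same equivalence holds for every quiver and every Markov category with conditionals, whenever $f$ and $g$ are standardized in a common sampling system.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:universal}, it suffices to prove the last assertion.
Write $\mu=\hat f_m$ and $\nu=\hat g_m$.
By Proposition~\ref{prop:standard}, we have $f\succeq g$ if and only if $\hat f\succeq\hat g$.
The latter means that there are morphisms $c_v\colon(T_v,\mu_v)\to(T_v,\nu_v)$ in $\PS(\cC)$ with
\[
c_v\hat f_v=\hat g_v,\qquad s_ec_v=c_ws_e .
\]
Bayesian inversion is a bijection between morphisms $c_v$ of this type and morphisms $t_v\colon(T_v,\nu_v)\to(T_v,\mu_v)$.
By Proposition~\ref{prop:standard}, the same morphism $s_v$ is a Bayesian inverse of both $\hat f_v$ and $\hat g_v$.
Likewise, $s_{\bar e}$ is a Bayesian inverse of $s_e$ for both $\mu_v$ and $\nu_v$.
The displayed equations are therefore equivalent to $s_vt_v=s_v$ and $t_vs_{\bar e}=s_{\bar e}t_w$ in $\PS(\cC)$, which is \eqref{eq:dilation}.
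\end{proof}

\subsection{The Blackwell--Sherman--Stein Theorem for Sequential Experiments}

For finitely many periods, there is a smaller sampling system and a simpler form of dilation.
A \emph{sequential experiment} consists of $f\colon\Theta\to X_n$ and deterministic links $\pi_k\colon X_{k+1}\to X_k$ for $1\le k<n$, with trivial hypotheses before time $n$, as in Example~\ref{ex:adaptive}.
Define objects $Z_k$ and deterministic morphisms $\beta_k\colon X_k\to Z_k$ by
\[
Z_n\coloneqq P\Theta,\quad Z_k\coloneqq PZ_{k+1},\qquad\beta_n\coloneqq(f^\dagger)^\sharp,\quad\beta_k\coloneqq(\beta_{k+1}\pi_k^\dagger)^\sharp .
\]
The \emph{nested standard measure} of $f$ is the state $\beta_1p_1$ on $Z_1=P^n\Theta$.
In $\BorelStoch$, it is a nested distribution of the final posterior, of the kind studied in \cite{BBP}.

Put $H_k\coloneqq Z_1\otimes\dots\otimes Z_k$, with projections $\pr\colon H_{k+1}\to H_k$ and $\lst\colon H_k\to Z_k$.
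The morphism
\[
\nxt\coloneqq\tup{\id,\samp\,\lst}\colon H_k\to H_{k+1}
\]
extends a history of beliefs by sampling from its last entry.

\begin{theorem}\label{thm:sequential}
Let $\cC$ be a representable Markov category with conditionals.
Let $f$ and $g$ be sequential experiments with nested standard measures $\mu_1$ and $\nu_1$, and put $\nu_{k+1}\coloneqq\nxt\,\nu_k$.
Then the following are equivalent:
\begin{enumerate}
\item There is an adaptive garbling of $f$ into $g$.
\item There are morphisms $d_k\colon H_k\to Z_k$ with $d_1\nu_1=\mu_1$ and
\begin{equation}\label{eq:nested}
\samp\,d_k\ase{\nu_k}d_{k+1}\,\nxt\quad(k<n),\qquad\samp\,d_n\ase{\nu_n}\samp\,\lst .
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
The $H_k$ form a sampling system with $\pr$ along the edges, $\nxt$ along the reversed edges, and $\samp\,\lst\colon H_n\to\Theta$.
Put $\sigma_1\coloneqq\beta_1$ and $\sigma_{k+1}\coloneqq\tup{\sigma_k\pi_k,\beta_{k+1}}$.
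Then $\samp\,\lst\,\sigma_n=f^\dagger$ and $\pr\,\sigma_{k+1}=\sigma_k\pi_k$.
By Lemma~\ref{lem:basic}(ii),
\[
\sigma_{k+1}\pi_k^\dagger\ase{p_k}\tup{\sigma_k,\beta_{k+1}\pi_k^\dagger}=\tup{\sigma_k,\samp\,\beta_k}=\nxt\,\sigma_k .
\]
So $\sigma$ is a standardization, and its standard measure satisfies $\mu_{k+1}=\nxt\,\mu_k$.
The same applies to $g$.
By the last assertion of Theorem~\ref{thm:main}, condition 1 is equivalent to the existence of $t_k\colon H_k\to H_k$ with
\begin{equation}\label{eq:histories}
t_1\nu_1=\mu_1,\qquad\nxt\,t_k\ase{\nu_k}t_{k+1}\,\nxt,\qquad\samp\,\lst\,t_n\ase{\nu_n}\samp\,\lst .
\end{equation}
Here the equations $t_k\nu_k=\mu_k$ for $k>1$ have been omitted because they follow by induction.
Given such $t_k$, the morphisms $d_k\coloneqq\lst\,t_k$ satisfy condition 2.

Conversely, given the $d_k$, we construct $t_k$ with $\lst\,t_k=d_k$, starting from $t_1\coloneqq d_1$.
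Suppose that $t_k$ is defined, and consider the state
\[
\alpha\coloneqq\tup{\id,\nxt\,t_k}\nu_k\quad\text{on}\quad H_k\otimes H_k\otimes Z_{k+1}.
\]
By \eqref{eq:nested}, its marginal on the two outer factors is
\[
\alpha'=\tup{\id,\samp\,d_k}\nu_k=\tup{\id,d_{k+1}\,\nxt}\nu_k=\tup{\pr,d_{k+1}}\nu_{k+1}.
\]
Let $\kappa\colon H_k\otimes Z_{k+1}\to H_k$ be a conditional of $\alpha$ given these factors, and set
\[
t_{k+1}\coloneqq\tup{\kappa,\lst}\tup{\pr,d_{k+1}}.
\]
Then $\lst\,t_{k+1}=d_{k+1}$, and
\[
\tup{\id,t_{k+1}\,\nxt}\nu_k=\tup{\pr,t_{k+1}}\nu_{k+1}=\tup{\pr,\kappa,\lst}\alpha'=\alpha .
\]
This is the middle equation of \eqref{eq:histories}.
The other two are the assumptions on $d_1$ and $d_n$.
\end{proof}

\begin{remark}
For $n=1$, we recover \cite[Theorem~5.13]{FGPR} without a.s.-compatibility, provided that dilations are taken in the sampling form.
This admits further categories.
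The Kleisli category over the semiring $\{0<\varepsilon<1\}$ in \cite[Example~3.26]{FGPR} is representable but not a.s.-compatibly so, and it has conditionals.
Indeed, given $b\colon A\to X\otimes Y$ and $b(x|a)\neq0$, put $k(y|x,a)=1$ if $b(x,y|a)=b(x|a)$, and $k(y|x,a)=b(x,y|a)$ otherwise.
If $b(x|a)=0$, any distribution on $Y$ will do.
\end{remark}

\subsection{Standard Measures as Complete Invariants}

In this subsection, $\cC$ is a.s.-compatibly representable and has countable Kolmogorov products.
Standard measures are then unique by Lemma~\ref{lem:unique}.
By Theorem~\ref{thm:main}, experiments with the same standard measure are equivalent.
For a single experiment with finitely many hypotheses, the converse goes back to Blackwell \cite{B51}.
We now identify the exact condition under which it holds in $\cC$.

Let $c\colon(X,p)\to(Y,q)$ be a morphism of $\PS(\cC)$.
For $h\colon X\to Z$ and $k\colon Y\to Z$, write $h\approx_ck$ if $h\,\pr_1$ and $k\,\pr_2$ are almost surely equal with respect to $\tup{\id,c}p$.
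Swapping the factors shows that $h\approx_ck$ is equivalent to $k\approx_{c^\dagger}h$.
Precomposing with $\tup{\id,c}$ and with $\tup{c^\dagger,\id}$ shows that
\begin{equation}\label{eq:agree}
h\approx_ck\quad\Longrightarrow\quad kc\ase{p}h\ \text{ and }\ hc^\dagger\ase{q}k .
\end{equation}
Since projections are deterministic, $\approx_c$ is preserved by $\sharp$ and by finite and countable pairings.

\begin{definition}
We say that \emph{harmonic morphisms are invariant} in $\cC$ if $hu\ase{p}h$ implies $h\approx_uh$, for all $u\colon(X,p)\to(X,p)$ and $h\colon X\to Z$.
\end{definition}

\begin{example}\label{ex:harmonic}
This holds in $\BorelStoch$, by the variance computation that also underlies the Cauchy--Schwarz axiom of \cite{CFGKL}.
Let $(x,x')$ have law $\tup{\id,u}p$, and put $\varphi\coloneqq h(S|\cdot)$ for a measurable $S\subseteq Z$.
The variables $x$ and $x'$ have the same law, and $\mathbb E[\varphi(x')\mid x]=\varphi(x)$.
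Therefore $\mathbb E[(\varphi(x')-\varphi(x))^2]=0$.

The property does not follow from the existence of conditionals.
In the Kleisli category of the nonempty finite powerset monad, it fails for $p=X=\{1,2\}$ and $h=u$, where $u(1)=\{1\}$ and $u(2)=\{1,2\}$.
\end{example}

\begin{lemma}\label{lem:twoway}
Suppose that harmonic morphisms are invariant.
If $\alpha\colon(X,p)\to(Y,q)$ and $\beta\colon(Y,q)\to(X,p)$ satisfy $k\alpha\ase{p}h$ and $h\beta\ase{q}k$, then $h\approx_\alpha k$ and $k\approx_\beta h$.
\end{lemma}
\begin{proof}
We have $h\beta\alpha\ase{p}h$.
Hence $h\,\pr_1$ and $h\,\pr_2$ agree almost surely for the state $\tup{\id,\beta\alpha}p=(\id\otimes\beta)\tup{\id,\alpha}p$.
Precomposing with $\id\otimes\beta$ gives $h\approx_\alpha h\beta$, and so $h\approx_\alpha k$.
The other claim is symmetric.
\end{proof}

\begin{theorem}\label{thm:complete}
Let $\cC$ be an a.s.-compatibly representable Markov category with conditionals and countable Kolmogorov products.
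Then the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item Harmonic morphisms are invariant in $\cC$.
\item For every locally countable shape and all hypothesis objects and priors, two experiments are equivalent if and only if their standard measures are equal.
\item Statement (ii) holds for the shape $v\to w$ with two vertices and one edge.
\end{enumerate}
\end{theorem}
\begin{proof}
The implication (ii) $\Rightarrow$ (iii) is trivial.

(i) $\Rightarrow$ (ii):
Let $c\colon f\to g$ and $d\colon g\to f$ be garblings, and let $\sigma$ and $\tau$ be the standardizations \eqref{eq:types} of $f$ and $g$.
Call $h\colon X_v\to Z$ and $k\colon Y_v\to Z$ \emph{matched} if $h\approx_{c_v}k$ and $k\approx_{d_v}h$.
Applying Lemma~\ref{lem:twoway} to $(c_v,d_v)$ or to $(d_v^\dagger,c_v^\dagger)$, we see that either of the following conditions in $\PS(\cC)$ implies that $h$ and $k$ are matched:
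\[
\text{(A)}\quad kc_v=h,\ \ hd_v=k;\qquad\qquad\text{(B)}\quad hc_v^\dagger=k,\ \ kd_v^\dagger=h .
\]
Conversely, matched morphisms satisfy both conditions, by \eqref{eq:agree}.

We show by induction that $\sigma_v^n$ and $\tau_v^n$ are matched for all $v$.
The morphisms $f_v^\dagger$ and $g_v^\dagger$ satisfy (B), and applying $\sharp$ gives the case $n=0$.
For the induction step, \eqref{eq:types} shows that it suffices to match $h\coloneqq\sigma_w^nX_a$ with $k\coloneqq\tau_w^nY_a$ for each arrow $a\colon v\to w$.
If $a$ is an edge, then
\[
kc_v=\tau_w^nc_wX_a=h,\qquad hd_v=\sigma_w^nd_wY_a=k,
\]
so (A) holds.
If $a$ is a reversed edge, then inverting \eqref{eq:garbling} gives $X_ac_v^\dagger=c_w^\dagger Y_a$ and $Y_ad_v^\dagger=d_w^\dagger X_a$.
Hence
\[
hc_v^\dagger=\sigma_w^nc_w^\dagger Y_a=k,\qquad kd_v^\dagger=\tau_w^nd_w^\dagger X_a=h,
\]
so (B) holds.
This completes the induction.
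It follows that $\sigma_v^np_v=\tau_v^nc_vp_v=\tau_v^nq_v$ for all $n$, and thus $\hat f_m=\hat g_m$.

(iii) $\Rightarrow$ (i):
Let $u\colon(X,p)\to(X,p)$ and $h\colon X\to Z$ satisfy $hu\ase{p}h$.
At both vertices, take the hypothesis object $Z$, the prior $hp$ and the experiment $h^\dagger\colon Z\to X$, with Bayesian inverse $h$.
Let $f$ have the link $\id_X$, and let $g$ have the link $u^\dagger$.
Since $u^\dagger h^\dagger=h^\dagger$ in $\PS(\cC)$, the pair $(\id,u^\dagger)$ is a garbling $f\to g$, and $(u^\dagger,\id)$ is a garbling $g\to f$.
So the standard measures at $v$ agree.
Projecting to $T_v^1=PZ\otimes PPZ$ and sampling from the second factor gives
\[
\cop\,h^\sharp p=(h^\sharp\otimes h^\sharp)\tup{\id,u^\dagger}p .
\]
The two projections of $PZ\otimes PZ$ are almost surely equal for the state on the left.
Precomposing them with $h^\sharp\otimes h^\sharp$ yields $h^\sharp\approx_{u^\dagger}h^\sharp$.
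Applying $\samp$ and swapping the factors gives $h\approx_uh$.
\end{proof}

Under these conditions, $\sqsubseteq$ is a partial order on standard measures, isomorphic to the informativeness order on equivalence classes.
The hierarchy cannot in general be truncated.

\begin{example}
Let $Q$ be a single loop and $\Theta=\{0,1\}$ with the uniform prior.
Let $p$ be a shift-invariant measure on $X=\{0,1\}^{\mathbb Z}$ for which $x_0$ is uniform.
It defines an experiment in $\BorelStoch$: let $f(\theta)$ be $p$ conditioned on $x_0=\theta$, and let the link be the shift.
We may take $x\mapsto x_0$ and the inverse shift as Bayesian inverses.
Then $\sigma^n(x)$ is an injective function of $(x_{-n},\dots,x_n)$ that does not depend on $p$.
Now compare independent fair bits with the periodic repetition of $2n+1$ independent fair bits.
Their standard measures agree on $T^n$ but differ on $T^{n+1}$.
By Theorem~\ref{thm:complete}, the two experiments are not equivalent.
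\end{example}

\subsection{Arbitrary Shapes and Decision Problems}

We now work in $\BorelStoch$, where we can remove countability and add the decision-theoretic criterion.
The latter uses the classical separation argument; for sequential experiments and for finite games, compare \cite{Gr,dO,LRS10}.

A \emph{decision problem} on a finite quiver consists of nonempty compact metrizable spaces $A_v$, Feller kernels $A_e\colon A_v\to A_w$, and bounded measurable payoffs $u_v\colon\Theta_v\times A_v\to\R$.
A \emph{strategy} for $f$ is a family of kernels $d_v\colon X_v\to A_v$ with $A_ed_v\ase{p_v}d_wX_e$.
Its payoff is the sum over $v$ of the integrals of $u_v$ against $\tup{\id,d_vf_v}m_v$.
The \emph{value} of $f$ is the supremum of these payoffs, with $\sup\emptyset=-\infty$.

\begin{theorem}\label{thm:borel}
Let $f$ and $g$ be experiments of an arbitrary shape $Q$ in $\BorelStoch$.
Then the following are equivalent:
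\begin{enumerate}
\item $f\succeq g$.
\item The restrictions of $f$ and $g$ to each finite subquiver satisfy $\hat f_m\sqsubseteq\hat g_m$.
\item In every decision problem on a finite subquiver, the value of $f$ is at least that of $g$.
\end{enumerate}
Moreover, $f$ and $g$ are equivalent if and only if their restrictions to each finite subquiver have the same standard measure.
\end{theorem}
\begin{proof}
For a kernel $k$, write $k^*\psi(x)\coloneqq\int\psi(y)\,k(dy|x)$.
For a compact metrizable $A$, let $\mathcal K(p,A)$ be the set of $p$-a.s.\ classes of kernels $X\to A$.
By the Riesz representation theorem and separability of $C(A)$, the map $d\mapsto d^*$ identifies this set with the positive unital linear maps $C(A)\to L^\infty(p)$.
It is therefore compact and convex in the pointwise weak$^*$ topology.
Recall also that every standard Borel space carries a compact metrizable topology that generates its $\sigma$-algebra.

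\emph{Reduction to finite quivers.}
Choose such topologies on the $Y_v$.
The set $\mathcal G_v$ of all $c_v\in\mathcal K(p_v,Y_v)$ with $c_vp_v=q_v$ is nonempty and compact.
On it, the map $c_v\mapsto\int\varphi\cdot c_v^*\psi\,dp_v$ is continuous for all bounded measurable $\varphi$ and $\psi$.
Indeed, replacing $\psi$ by a continuous $\psi'$ changes this map uniformly by at most $\|\varphi\|_\infty\|\psi-\psi'\|_{L^1(q_v)}$.
The equations \eqref{eq:garbling} say that, for all bounded measurable $\varphi$ and $\psi$,
\begin{align}
\int(f_v^\dagger)^*\varphi\cdot c_v^*\psi\,dp_v&=\int\varphi\cdot g_v^*\psi\,dm_v,\label{eq:closed1}\\
\int\varphi\cdot c_v^*(Y_e^*\psi)\,dp_v&=\int X_{\bar e}^*\varphi\cdot c_w^*\psi\,dp_w.\label{eq:closed2}
\end{align}
These are closed conditions on the compact space $\prod_v\mathcal G_v$.
Hence $f\succeq g$ holds if and only if it holds on every finite subquiver.
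Theorem~\ref{thm:main} now gives $1\Leftrightarrow2$.
Theorem~\ref{thm:complete} and Example~\ref{ex:harmonic} give the last assertion.

$1\Rightarrow3$:
Composing a strategy for $g$ with a garbling gives a strategy for $f$ with the same payoff.

$3\Rightarrow1$:
We may assume that $Q$ is finite.
Choose compact metrizable topologies on the $\Theta_v$.
With the weak and product topologies, the spaces $T_v$ of Proposition~\ref{prop:universal} are compact metrizable, and the kernels $b_e^n$ are Feller.
Let $\tau$ be the standardization of $g$, and let $A_v$ be the closure of $\tau_v(Y_v)$.

For $z=\tau_v(y)$, the measures $b_e^n(z)$ are the marginals of $\tau_wY_e(y)$.
By continuity, the $b_e^n(z)$ are compatible for every $z\in A_v$.
They thus define a measure $A_e(z)$ on $T_w$ that depends continuously on $z$.
It is concentrated on the closed set $A_w$, because this holds for a dense set of $z$.
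We obtain Feller kernels $A_e\colon A_v\to A_w$ with $A_e\tau_v=\tau_wY_e$, so $\tau$ is a strategy for $g$.

The strategies for $f$ form a compact convex subset of $\prod_v\mathcal K(p_v,A_v)$.
Indeed, they are defined by the analogue of \eqref{eq:closed2} for continuous $\psi$, and $A_e^*\psi$ is then continuous.
The map $d\mapsto(\tup{\id,d_vf_v}m_v)_v$ is affine, and it is weakly continuous, as one sees by testing on product functions as in \eqref{eq:closed1}.
Suppose that its image does not contain $(\tup{\id,\tau_vg_v}m_v)_v$.
Then the Hahn--Banach theorem provides continuous payoffs for which the payoff of $\tau$ exceeds the value of $f$, contradicting condition 3.

Hence some strategy satisfies $d_vf_v\ase{m_v}\tau_vg_v$ for all $v$.
Since $A_e\tau_v=s_e\tau_v$, the kernels $A_e$ and $s_e$ agree almost surely for $\tau_vq_v=d_vp_v$.
Thus $d$ is a garbling $f\to\hat g$, and $\hat g\succeq g$ by Proposition~\ref{prop:standard}.
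\end{proof}

\section{Garbling by Independent Agents}\label{sec:independent}

Consider Markov kernels $f\colon\Theta\to X_1\otimes X_2$ and $g\colon\Theta\to Y_1\otimes Y_2$ with $\Theta=\{0,1\}$.
An \emph{independent garbling} is a pair of kernels with $(c_1\otimes c_2)f=g$.
A \emph{garbling with shared randomness} is a measurable family of pairs with $\int(c_1^\omega\otimes c_2^\omega)f\,\lambda(d\omega)=g$ for some probability measure $\lambda$.
Both are special cases of the non-signalling garblings of Example~\ref{ex:agents}.

For countable shapes in $\BorelStoch$, our standard measure is invariant under equivalence, determines the informativeness order, and takes values in a standard Borel space.
It also depends measurably on any parameter of the experiment, because the Bayesian inverses in \eqref{eq:types} can be chosen with a parameter.
We show that no construction has all these properties for independent agents.
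The proof encodes measure-preserving transformations as experiments.
The idea of using a zero--one law to rule out measurable invariants is familiar from ergodic theory; see \cite{Fel} for an early non-classification result.

Let $K\coloneqq\mathbb T^\N$ be the infinite torus, written multiplicatively, with Haar measure $\eta$.
For $z\in K$, define $f^z\colon\{0,1\}\to K\otimes K$ by
\[
f^z(0)\coloneqq\text{law of }(x,x),\qquad f^z(1)\coloneqq\text{law of }(x,zx),\qquad x\sim\eta .
\]
This family is weakly continuous in $z$.

\begin{theorem}\label{thm:independent}
Let $\succeq$ denote informativeness under independent garblings, or under garblings with shared randomness.
Let $\Phi\colon K\to S$ be a measurable map to a standard Borel space such that $\Phi(z)=\Phi(z')$ whenever $f^z$ and $f^{z'}$ are equivalent.
Then there is no relation $\sqsubseteq$ on $S$ such that, for all $z$ and $z'$,
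\[
f^z\succeq f^{z'}\quad\Longleftrightarrow\quad\Phi(z)\sqsubseteq\Phi(z').
\]
\end{theorem}
\begin{proof}
Suppose that $z'$ arises from $z$ by a permutation of coordinates.
Then $f^z$ and $f^{z'}$ are equivalent, since both agents can apply that permutation or its inverse.
By the Hewitt--Savage zero--one law, $\Phi$ is constant on a set $C$ with $\eta(C)=1$.
If $\sqsubseteq$ existed, then $f^z\succeq f^z$ would imply $f^z\succeq f^{z'}$ for all $z,z'\in C$.

Now suppose that $f^z\succeq f^{z'}$, allowing shared randomness.
For almost every $\omega$, the measure $(c_1^\omega\otimes c_2^\omega)f^z(0)$ is concentrated on the diagonal, and $(c_1^\omega\otimes c_2^\omega)f^z(1)$ is concentrated on the graph of multiplication by $z'$.
Fix such an $\omega$.
Two independent random variables that are almost surely equal are almost surely constant.
The first condition therefore gives a measurable $\varphi\colon K\to K$ with $c_1^\omega(x)=c_2^\omega(x)=\delta_{\varphi(x)}$ for almost all $x$.
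The second condition then gives
\[
\varphi(zx)=z'\varphi(x)\quad\text{for almost all }x .
\]
The first coordinate of $\varphi$ has modulus one, so it has a nonzero Fourier coefficient at some character $\chi$ of $K$.
Comparing this coefficient on both sides yields $z_1'=\chi(z)$.
Since $K$ has only countably many characters, the set of $z'$ with $f^z\succeq f^{z'}$ is null for every $z$.
For $z\in C$, it therefore cannot contain $C$, which is a contradiction.
\end{proof}

\end{document}
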